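# Algebraic independence of values of the Dunkl kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $W$ an irreducible finite Coxeter group and $k$ a positive, rational, non-integral multiplicity, we study the values $E_k(x,wy)$, $w\in W$, of the Dunkl kernel at algebraic points. Together with $1$, they are linearly independent over $\overline{\mathbb Q}$ as soon as the numbers $\langle x,wy\rangle$ are distinct. For every regular $y$, and $x$ outside finitely many explicit hyperplanes, we determine all their algebraic relations: there is either none or a single quadratic one. This extends Siegel's theorem on Bessel functions to all root systems, and gives transcendence results for the Itzykson–Zuber integral over the orthogonal group.

## 1. Introduction

Let $\mathfrak a$ be a Euclidean space and $W\subset O(\mathfrak a)$ an irreducible finite reflection group, of order $N$, with set of reflections $\mathcal R$. We extend the scalar product bilinearly to $\mathfrak h=\mathfrak a\otimes\mathbb C$, and identify a vector $\lambda$ with the linear form $\langle\lambda,\cdot\rangle$. The *roots* are the unit vectors $\pm\alpha_s$ normal to the mirrors of the $s\in\mathcal R$. A vector is *regular* if no root vanishes on it, and *algebraic* if all roots take algebraic values on it.

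A *multiplicity* is a conjugation-invariant function $k$ on $\mathcal R$. It defines the commuting Dunkl operators [Du]
$$D_\xi f(x)=\partial_\xi f(x)+\sum_{s\in\mathcal R}k_s\,\frac{\alpha_s(\xi)}{\alpha_s(x)}\,\bigl(f(x)-f(sx)\bigr).$$
For $k\ge0$, the *Dunkl kernel* $E_k(\cdot,y)$ is the unique entire function $f$ with $D_\xi f=\langle\xi,y\rangle f$ for all $\xi$ and $f(0)=1$. It satisfies $E_k(wx,wy)=E_k(x,y)=E_k(y,x)$. Its average $J_k(x,y)=\frac1N\sum_wE_k(x,wy)$ is the Bessel function of $W$ (see [Op]).

The arithmetic nature of its values is classical in two cases. For $k=0$ the kernel is $e^{\langle x,y\rangle}$, and the Lindemann–Weierstrass theorem applies. In rank 1 it is a combination of two Bessel functions, whose values Siegel proved to be algebraically independent when $k$ is rational and not an integer [Sie]. Siegel's theorem has since been extended to large families of hypergeometric functions of one variable (see [Sh, BBH]).

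For an irreducible group of rank at least 2 and non-integral $k$, we know of no earlier transcendence result. The general theorems of Shidlovskii [Sh] and Beukers [Be] apply once a function is known to be an $E$-function and its functional relations are known. Neither can be read off from a closed formula here, and even for integrals over the orthogonal group no analogue of Harish-Chandra's formula is available (see [BE]). The aim of this paper is to prove Siegel's theorem for an arbitrary root system.

### 1.1. Relations between the values

We call the numbers $\langle x,wy\rangle$, $w\in W$, the *exponents* of the pair $(x,y)$. The pair is *simple* if they are distinct; then $x$ and $y$ are regular. It is *separated* if $y$ is regular and $\langle x,\cdot\rangle$ is injective on the finite set $Wy-Wy$. Separated pairs are simple. For each regular $y$, the condition excludes finitely many hyperplanes of values of $x$.

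For $y$ regular we put $\epsilon(wy)=\det w$. We say that $y$ has *linear type* if $-y\notin Wy$. Otherwise it has *orthogonal type* if $\epsilon(-y)=1$, and *symplectic type* if $\epsilon(-y)=-1$.

**Theorem 1.** *Assume that every $k_s$ is positive, rational and not an integer, and that $x,y$ are algebraic.*

1. *If $(x,y)$ is simple, then $1$ and the $N$ numbers $E_k(x,z)$, $z\in Wy$, are linearly independent over $\overline{\mathbb Q}$.*
2. *If $(x,y)$ is separated and $y$ has linear or symplectic type, these $N$ numbers are algebraically independent.*
3. *If $(x,y)$ is separated and $y$ has orthogonal type, the ideal of their relations over $\overline{\mathbb Q}$ is generated by*
$$Q=\sum_{z\in Wy}\epsilon(z)X_zX_{-z}.$$

We prove a version for several points, multiplicities and groups at once, together with exponentials (theorem 5.1).

Theorem 1 rests on two results about the restriction of the kernel to a line. Let $V$ have basis $(e_z)_{z\in Wy}$, with $se_z=e_{sz}$. Put $\Lambda_xe_z=\langle x,z\rangle e_z$, $A=\sum_sk_ss$ and $\gamma=\sum_sk_s$. The vector $t^\gamma\sum_zE_k(tx,z)e_z$ is a solution of
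$$\frac{d\Phi}{dt}=\Bigl(\Lambda_x+\frac At\Bigr)\Phi.\tag{$L_x$}$$
We let $G(y)$ denote $\mathrm{SL}_N$, $\mathrm{SO}_N$ or $\mathrm{Sp}_N$, according to the type of $y$.

**Theorem 2.** *Let $k$ be a complex multiplicity which takes no integer value. If $(x,y)$ is simple, then $(L_x)$ is irreducible over $\mathbb C(t)$. If $(x,y)$ is separated, its differential Galois group is $G(y)$.*

**Theorem 3.** *If $k\ge0$ is rational and $x,y$ are regular and algebraic, then $t\mapsto E_k(tx,y)$ is an $E$-function.*

The proofs are organized as follows. In §2 we determine the Lie algebra generated by the $\Lambda_\xi$ and by the reflections, the latter with arbitrary nonzero weights on their entries. In §3 we obtain such weighted reflections as logarithms of Stokes factors, by moving $x$ around a mirror, and we carry them back to every separated $x$. This proves theorem 2. In §4 we prove theorem 3 by approximating $k$ $p$-adically by integers. The arithmetic conclusions are drawn in §5. Two technical points are postponed to §6.

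For $y=0$, the connection underlying $(L_x)$ is Cherednik's Knizhnik–Zamolodchikov connection. Marin [Ma] computed the Zariski closure of its monodromy, for a transcendental Hecke parameter, by reducing to the Lie algebra generated by the reflections. We use this reduction, and his way of producing invariant forms from the sign character. In theorem 1 the Hecke parameter is a root of unity, so the Lie algebra has to be extracted from the Stokes data instead.

The Galois groups of quantum integrable systems at generic eigenvalues were shown to be reductive in [BEG]. This does not determine the group on a given line, which is what transcendence requires. Isomonodromy near coalescing eigenvalues is studied in general in [CDG]. Stokes constants of Dunkl kernels are the subject of [RI]; we only need the nonvanishing of some of them, and we prove it.

The closest predecessor of theorem 3 is due to Etingof and Varchenko [EV]. They used periodicity in $k$ to compute the spectrum of the $p$-curvature of Dunkl connections, and deduced global nilpotence in the regular singular case. Nilpotence is not known to imply the bounds on denominators that we need, so we apply periodicity to $p$-adic radii of convergence. Interpolating $p$-adically in the exponents is an idea of Dwork.

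### 1.2. Applications

At real points, transcendence holds with no condition on the exponents, and integer multiplicities are allowed.

**Theorem 4.** *If $k$ is positive and rational, then $E_k(x,y)$ is transcendental for all regular algebraic $x,y\in\mathfrak a$.*

Now let $X,Y$ be traceless real symmetric $m\times m$ matrices, $m\geq 2$, with algebraic eigenvalues $x=(x_i)$ and $y=(y_i)$. For $W=\mathfrak S_m$ and the Haar probability measure, one has (see [dJ])
$$\int_{O(m)}e^{\operatorname{tr}(XUYU^{-1})}\,dU=J_{1/2}(x,y).$$
By corollary 5.2, this integral is transcendental whenever the $m!$ sums $\sum_ix_iy_{\sigma(i)}$ are distinct. If $(x,y)$ is separated, the integral and its derivatives in $x$ generate a field of transcendence degree $m!$, or $m!-1$ in the orthogonal type. For example, the degree is 6 for $x=(1,\sqrt2,-1-\sqrt2)$ and $y=(1,2,-3)$. For the integral over $U(m)$, Harish-Chandra's formula bounds the degree by $(m-1)^2$.

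### 1.3. Generalizations

Some condition on $(x,y)$ is necessary in theorem 1. For instance $E_k(x,wx)=E_k(x,w^{-1}x)$. Also, if $x$ has orthogonal type, exchanging $x$ and $y$ yields a quadratic relation for every $y$. We do not classify the relations at all non-separated pairs. Nor do we treat singular points, or the relations when $k$ is integral on just one of two classes of reflections.

## 2. The Lie algebra of weighted reflections

### 2.1. Definitions and basic properties

We fix a regular $y$ and put $O=Wy$. The elementary matrices of $V$ are denoted $e_{z,z'}$, and $\mathfrak t=\{\Lambda_\xi\mid\xi\in\mathfrak h\}$. The elements of $\mathfrak t$ and the reflections have trace zero on $V$.

We join $z$ to $sz$ for all $z\in O$ and $s\in\mathcal R$. The resulting graph is connected, and $W$ acts transitively on its vertices. It remains connected when a vertex is removed, because a finite connected graph always has one vertex with this property.

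If $-y\in O$, we define
$$B(e_z,e_{z'})=\epsilon(z)\,\delta_{z',-z}.$$
Since $\epsilon(-z)=\epsilon(-y)\epsilon(z)$, this nondegenerate form is symmetric in the orthogonal type and alternating in the symplectic type. The $\Lambda_\xi$ are skew for $B$. So are the reflections, because $\epsilon(sz)=-\epsilon(z)$. We realize $G(y)$ as $\mathrm{SL}(V)$, or as the group of isometries of $B$ of determinant 1, and denote its Lie algebra by $\mathcal L(y)$.

**Definition 2.1.** A *weighted reflection* attached to $s\in\mathcal R$ is a matrix $\sum_{z\in O}a_ze_{sz,z}$ with all $a_z\neq0$.

**Theorem 2.2.** *Let $\mathfrak g\subset\mathcal L(y)$ be a Lie subalgebra which contains $\mathfrak t$ and a weighted reflection for each $s\in\mathcal R$. Then $\mathfrak g=\mathcal L(y)$.*

### 2.2. Diagonal elements

We identify diagonal matrices with functions on $O$, and let $\mathfrak d$ be the space of those lying in $\mathfrak g$. It contains the linear forms.

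Fix $s\in\mathcal R$, with root $\alpha=\alpha_s$ and weighted reflection $\sum a_ze_{sz,z}\in\mathfrak g$. We write $z\sim z'$ if
$$f(z)-f(sz)=f(z')-f(sz')\quad\text{for all }f\in\mathfrak d.$$
The function $\alpha$ is constant and nonzero on each class $C$, so $sC$ is a class different from $C$. Let $\mathcal C_s$ be the algebra of $s$-invariant functions on $O$ which are constant on classes. It contains $\alpha^2$, and the inverse of each of its nowhere vanishing elements.

**Lemma 2.3.**

1. *For each class $C$, the matrix $X_C=\sum_{z\in C}a_ze_{sz,z}$ lies in $\mathfrak g$, and $\mathbf 1_C-\mathbf 1_{sC}\in\mathfrak d$.*
2. *If $f\in\mathfrak d$, then $(f-f\circ s)/\alpha\in\mathcal C_s$.*
3. *If $q\in\mathcal C_s$, then $\alpha q\in\mathfrak d$.*

*Proof.* The $X_C$ are the weight components of the weighted reflection under $\operatorname{ad}\mathfrak d$, so they lie in $\mathfrak g$. Hence $\mathfrak d$ contains
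$$h=[X_{sC},X_C]=\sum_{z\in C}a_za_{sz}(e_{z,z}-e_{sz,sz}).$$
By definition of the classes, $h(z)-h(sz)=2a_za_{sz}$ is constant on $C$. This proves (1). Statement (2) is immediate. In (3), the function $\alpha q$ is constant on classes and changes sign under $s$, so it is a combination of the $\mathbf 1_C-\mathbf 1_{sC}$. ∎

For a root $\beta$, write $\beta=c\alpha+\beta'$ with $\beta'\perp\alpha$. Statement (3), applied to the reflection in $\beta$, gives $\beta^3\in\mathfrak d$. By (2), $2c^3\alpha^2+6c\beta'^2\in\mathcal C_s$. Therefore
$$\beta'^2\in\mathcal C_s\quad\text{for every root }\beta\not\perp\alpha.\tag{2.1}$$
The following lemma is a computation in rank 3, proved in §6.1.

**Lemma 2.4.** *If $\beta_1,\beta_2$ are roots not orthogonal to $\alpha$, then $\beta_1'\beta_2'\in\mathcal C_s$.*

**Proposition 2.5.** *If $z\sim z'$, then $z'=z$ or $z'=-sz$.*

*Proof.* Let $U$ be the span of the roots not orthogonal to $\alpha$. Let $\delta$ be a root with $\delta\perp\alpha$ and $\delta\not\perp U$, and choose a root $\beta$ orthogonal to neither $\alpha$ nor $\delta$. The reflection of $\beta$ in $\delta$ is again not orthogonal to $\alpha$, so $\delta\in U$. Thus every root lies in $U$ or $U^\perp$. By irreducibility $U=\mathfrak a$, and the $\beta'$ span $\alpha^\perp$.

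By lemma 2.4, all quadratic forms agree on the projections of $z$ and $z'$ to $\alpha^\perp$. These projections are therefore equal or opposite. Since $\alpha(z)=\alpha(z')$, the conclusion follows. ∎

### 2.3. Proof of theorem 2.2

If $y$ has linear type, then $-sz\notin O$ and all classes are singletons. So $\mathfrak g$ contains every $e_{sz,z}$. These generate $\mathfrak{sl}(V)$, as the graph is connected.

Now assume $-y\in O$. The diagonal matrices of $\mathcal L(y)$ are the odd functions, and they form a Cartan subalgebra. Hence the class of $z$ is exactly $\{z,-sz\}$. Put $h_z=\mathbf 1_z-\mathbf 1_{-z}$. By lemma 2.3 (1), $h_z-h_{sz}\in\mathfrak d$. Summing along a path from $z$ to $-z$ gives $2h_z\in\mathfrak d$. So $\mathfrak d$ is the whole Cartan subalgebra.

Let $\varepsilon_z$ denote evaluation at $z$. The matrices $X_C$ show that $\mathfrak g$ contains the root spaces of all the $\varepsilon_{sz}-\varepsilon_z$. Given $v\neq\pm z$, choose a path $z=z_0,\dots,z_l=v$ without repetition which avoids $-z$. Each $\varepsilon_{z_j}-\varepsilon_z$, $j\geq1$, is a root of $\mathcal L(y)$. Taking successive brackets, we get that $\mathfrak g$ contains the root space of $\varepsilon_v-\varepsilon_z$.

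In the orthogonal type these are all the roots. In the symplectic type with $N>2$, the remaining ones are the sums $2\varepsilon_z=(\varepsilon_z-\varepsilon_v)+(\varepsilon_z-\varepsilon_{-v})$. For $N=2$ they are already of the form $\varepsilon_{sz}-\varepsilon_z$. ∎

## 3. Galois groups on lines

### 3.1. The connection and its Stokes factors

On the set $\mathfrak h_{\rm reg}$ of regular vectors, put
$$\Gamma=\sum_sk_s\,s\;d\log\alpha_s(x),\qquad\omega=d\Lambda_x+\Gamma.$$
The form $\omega$ is closed, and $\Gamma\wedge\Gamma=0$ (see [BMR]). Moreover $d\Lambda\wedge\Gamma+\Gamma\wedge d\Lambda=0$, because $\langle x,sz-z\rangle$ is a multiple of $\alpha_s(x)$. So $\omega$ is integrable. The equations defining the Dunkl kernel say that $F=\sum_zE_k(x,z)e_z$ satisfies
$$dF=\Bigl(\omega-\sum_sk_s\,d\log\alpha_s\Bigr)F.\tag{$D_k$}$$
The pull-back of $\omega$ under $(t,x)\mapsto tx$ is $d(t\Lambda_x)+A\,dt/t+\Gamma$, and its $dt$-component is $(L_x)$.

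Let $\Omega$ be the set of $x$ such that $(x,y)$ is simple. It is the complement of finitely many complex hyperplanes, hence connected. For $x\in\Omega$ we put $u_z=\langle x,z\rangle$ and, for $\theta\in\mathbb R$,
$$\mathfrak n_\theta=\operatorname{span}\{e_{z,z'}\mid e^{i\theta}(u_z-u_{z'})\in\mathbb R_{<0}\}.$$
The direction $\theta$ is *singular* if $\mathfrak n_\theta\neq0$. The diagonal of $A$ is zero, so the formal monodromy of $(L_x)$ is trivial. We use the following standard facts (see [Sib], [JMU] and [PS, ch. 8]). Solutions are considered on the universal cover of $\mathbb C^\times$.

- For nonsingular $\theta$, there is a unique fundamental solution $\Phi_\theta=He^{t\Lambda_x}$ such that $H\to1$ at infinity in a sector of opening $>\pi$ centred on $\theta$. One has $H=1+H_1/t+O(t^{-2})$ there.
- As long as $\theta$ stays nonsingular, $\Phi_\theta$ is locally constant in $\theta$ and holomorphic in $x$, and this estimate is locally uniform in $x$.
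- For singular $\theta$, one has $\Phi_{\theta+0}=\Phi_{\theta-0}S_\theta$ with $S_\theta\in1+\mathfrak n_\theta$. These *Stokes factors* depend only on $\theta$ modulo $2\pi$.
- (Ramis) The Galois group $G_x$ of $(L_x)$, written in a basis $\Phi_\theta$, contains all the Stokes factors and the exponential torus. The latter contains $\exp(\mathbb C\Lambda_x)$.

**Lemma 3.1.** *One has $G_x\subset G(y)$.*

*Proof.* The coefficients of $(L_x)$ lie in $\mathcal L(y)$. So $\det\Phi_\theta$ is constant, as is $B(\Phi_\theta e_z,\Phi_\theta e_{z'})$ when $B$ is defined. The latter equals $e^{t(u_z+u_{z'})}(B(e_z,e_{z'})+o(1))$ in a sector of opening $>\pi$, so it is $B(e_z,e_{z'})$. The Galois group fixes these constants. ∎

### 3.2. Deformation of the line

The next lemma is the usual isomonodromy argument of [JMU].

**Lemma 3.2.** *Where $\theta$ is nonsingular, $d_x\Phi_\theta=(t\,d\Lambda+\Gamma)\Phi_\theta$.*

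*Proof.* By integrability, the difference of the two sides solves $(L_x)$. So it equals $\Phi_\theta\Theta$, with $\Theta$ independent of $t$. In the sector,
$$e^{t\Lambda}\Theta e^{-t\Lambda}=H^{-1}\bigl(d_xH+t[H,d\Lambda]-\Gamma H\bigr)\longrightarrow[H_1,d\Lambda]-\Gamma.$$
The opening is $>\pi$, so boundedness forces $\Theta$ to be diagonal. The limit has zero diagonal, hence $\Theta=0$. ∎

Let $T=\exp\mathfrak t$. Let $\mathcal S_x\subset G(y)$ be the smallest Zariski closed subgroup which is normalized by $T$ and contains the Stokes factors of $(L_x)$.

**Proposition 3.3.** *The group $\mathcal S_x$ does not depend on $x\in\Omega$.*

*Proof.* It is enough to prove that it is locally constant. Fix $x$, and cut an interval of length $2\pi$ into intervals $[\theta',\theta'']$ of length $<\pi$, each with nonsingular endpoints and at most one singular direction. By lemma 3.2, the matrix $M=\Phi_{\theta'}^{-1}\Phi_{\theta''}$ is the same for all $x'$ near $x$.

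At $x$, it is a Stokes factor or the identity. At $x'$, it is the product $S_1\cdots S_r$ of the Stokes factors in the singular directions $\phi_1<\dots<\phi_r$ of the interval. So $\mathcal S_x\subset\mathcal S_{x'}$.

For the converse, conjugate $M$ by $\exp(i\tau e^{i\phi_1}\Lambda_{x'})\in T$, with $\tau>0$. For $j>1$, the entries of $S_j-1$ tend to 0 as $\tau\to\infty$, since $\sin(\phi_j-\phi_1)>0$. The entries of $S_1-1$ are multiplied by finitely many unitary characters of $\tau$. These simultaneously tend to 1 along some sequence $\tau\to\infty$. So $S_1$ is a limit of elements of $\mathcal S_x$, and belongs to it. Repeating with $S_1^{-1}M$, we get $S_j\in\mathcal S_x$ for all $j$. ∎

We denote this group by $\mathcal S$.

### 3.3. Turning around a mirror

**Proposition 3.4.** *If $k_s\notin\mathbb Z$, then $\operatorname{Lie}\mathcal S$ contains a weighted reflection attached to $s$.*

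*Proof.* Let $\alpha=\alpha_s$. If $z,z'\in O$ and $z'-z\in\mathbb C\alpha$, the equality $\langle z',z'\rangle=\langle z,z\rangle$ gives $z'\in\{z,sz\}$. We can therefore choose $x_0\perp\alpha$, and then $\theta$, such that
$$e^{i\theta}\langle x_0,z-z'\rangle\notin\mathbb R\quad\text{whenever }z'\notin\{z,sz\}.$$
In particular $x_0$ lies on no other mirror.

Let $x(\tau)=x_0+\tau\alpha$, with $\tau$ on a small circle around 0. Then $x(\tau)\in\Omega$, and $\mathfrak n_\theta$ can only involve the matrices $e_{sz,z}$. Since $u_{sz}-u_z=-2\tau\alpha(z)$, each $e_{sz,z}$ lies in $\mathfrak n_\theta$ for exactly one point $\tau(z)$ of the circle, and $\tau(sz)=-\tau(z)$. Let $\tau_1,\dots,\tau_m$ be these points, in counterclockwise order. The Stokes factor of $x(\tau_j)$ in the direction $\theta$ has the form
$$S_j=1+\sum_{\tau(z)=\tau_j}a_ze_{sz,z}.$$
We have $(S_j-1)^2=0$, so $S_j-1=\log S_j\in\operatorname{Lie}\mathcal S$. Thus $\sum_za_ze_{sz,z}\in\operatorname{Lie}\mathcal S$, and it remains to show that no $a_z$ vanishes.

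Fix $t=e^{i\theta}$. By lemma 3.2, on each arc between the $\tau_j$, the matrix $\Phi_\theta$ solves a system
$$\frac{d\Phi}{d\tau}=\Bigl(\frac{k_s\,s}{\tau}+\text{holomorphic in the disc}\Bigr)\Phi.$$
The monodromy of this system has eigenvalues $e^{\pm2\pi ik_s}\neq1$.

For $\tau$ near $\tau_j$, the only singular direction near $\theta$ is $\theta-\arg(\tau/\tau_j)$. Hence, for a small $\eta>0$, the solution $\Phi_\theta$ equals $\Phi_{\theta-\eta}$ just before $\tau_j$, and $\Phi_{\theta+\eta}=\Phi_{\theta-\eta}S_j$ just after. So the monodromy is conjugate to $(S_1\cdots S_m)^{-1}$.

On the plane spanned by $e_z$ and $e_{sz}$, the matrix $S_1\cdots S_m$ is the product of $1+a_ze_{sz,z}$ and $1+a_{sz}e_{z,sz}$, in some order. If $a_z$ were zero it would have the eigenvalue 1, a contradiction. ∎

### 3.4. Proof of theorem 2

Let $x\in\Omega$. A $G_x$-stable subspace is stable under $\Lambda_x$, so it is spanned by some of the $e_z$. It is then stable under $T$ and the Stokes factors, hence under $\mathcal S$. By proposition 3.4 and the connectedness of the graph, it is $0$ or $V$. This proves irreducibility.

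By theorem 2.2 we have $\mathfrak t+\operatorname{Lie}\mathcal S=\mathcal L(y)$. Taking derived algebras gives $\operatorname{Lie}\mathcal S=\mathcal L(y)$, so $\mathcal S=G(y)$.

Now assume that $(x,y)$ is separated. This means that the eigenspaces of $\operatorname{ad}\Lambda_x$ on $\mathfrak{gl}(V)$ are the weight spaces of $\mathfrak t$. Since $\Lambda_x\in\operatorname{Lie}G_x$, the identity component $G_x^\circ$ is normalized by $T$. It contains the Stokes factors, which are unipotent. So $G(y)=\mathcal S\subset G_x^\circ$, and lemma 3.1 concludes the proof. ∎

## 4. The kernel is an $E$-function

Recall that a power series with algebraic coefficients is a *$G$-function* if it solves a linear differential equation over $\overline{\mathbb Q}(u)$, and if the conjugates and the common denominators of its coefficients grow at most geometrically. A series $\sum a_nt^n/n!$ is an *$E$-function* if $\sum a_nu^n$ is a $G$-function.

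### 4.1. Generic radii

Let $K$ be a number field, $v$ a place above a prime $p$, and $\mathcal E_v$ the completion of $K(u)$ for the Gauss norm. A system $\phi'=G\phi$ over $K(u)$ defines a bounded operator $\nabla r=r'+rG$ on row vectors over $\mathcal E_v$. Its spectral radius and the *generic radius* of the system are
$$\rho_v=\inf_{j\ge1}\|\nabla^j\|^{1/j},\qquad R_v=|p|_v^{1/(p-1)}/\rho_v\in(0,1].$$
We use two known facts.

- The number $R_v$ depends only on the differential module. It is 1 for the trivial module, and is the minimum of its values on the composition factors [Ke, ch. 6 and 9].
- If $R_v=1$ for almost all $v$, the system is a $G$-operator, by the André–Bombieri theorem. Its power series solutions with algebraic coefficients, at any point of $\mathbb P^1(\overline{\mathbb Q})$, are then $G$-functions (see [An1, ch. IV–V] and [An2, §3]).

### 4.2. Periodicity

Let $x,y$ be regular and algebraic. Let $K$ contain the coordinates of $x$, $y$ and the roots in a suitable orthonormal basis. We write $\Lambda=\Lambda_x$ and $A_k=\sum k_ss$. For any rational multiplicity $k$ and $c\in\mathbb Q$, consider
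$$L(k,c):\ \ tF'=(t\Lambda+A_k+c)F,\qquad\quad\widehat L(k,c):\ \ (u-\Lambda)\phi'=-(1+c+A_k)\phi.$$

**Lemma 4.1.** *The generic radii of $\widehat L(k,c)$ depend only on $k$ and $c$ modulo integers.*

*Proof.* Multiplication by $t$ identifies $L(k,c)$ with $L(k,c+1)$. The restriction of $(D_k)$ to the line through $x$ is $L(k,-\gamma)$. By proposition 6.1, the isomorphism class of $L(k,c)$ over $K[t,t^{-1}]$ therefore depends only on $k$ and $c$ modulo integers.

Let $\mathcal D=K[t]\langle\partial_t\rangle$, and consider the holonomic module
$$M=\mathcal D^N/\mathcal D^N(t\partial_t-t\Lambda-A_k-c).$$
Its localization $M[t^{-1}]$ is the module of $L(k,c)$. The kernel and cokernel of $M\to M[t^{-1}]$ are supported at 0, so they are finite sums of copies of $\mathcal D/\mathcal Dt$.

Now write $\mathcal D=K[u]\langle\partial_u\rangle$, with $u=\partial_t$ and $\partial_u=-t$. Then
$$t\partial_t-t\Lambda-A_k-c=-\bigl((u-\Lambda)\partial_u+1+c+A_k\bigr).$$
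The exact functor $K(u)\otimes_{K[u]}-$ sends $M$ to the module of $\widehat L(k,c)$, and $\mathcal D/\mathcal Dt$ to the trivial module. So the nontrivial composition factors of $\widehat L(k,c)$ depend only on $M[t^{-1}]$. ∎

**Proposition 4.2.** *If $c$ and the $k_s$ are $p$-integral, then $\widehat L(k,c)$ has $R_v=1$ for all $v\mid p$.*

*Proof.* The operator $\nabla$ depends affinely on $(k,c)$. Hence $\rho_v$, an infimum of continuous functions, is upper semicontinuous in $(k,c)$ for the $p$-adic topology. Since $\mathbb Z$ is dense in $\mathbb Z_p$, there are parameters $(k_j,c_j)$ which differ from $(k,c)$ by integers and tend to $(0,-1)$. By lemma 4.1,
$$\rho_v(k,c)=\limsup_j\rho_v(k_j,c_j)\le\rho_v(0,-1).$$
The system $\widehat L(0,-1)$ is $\phi'=0$, so $R_v\geq1$. ∎

### 4.3. Proof of theorem 3

Write $F(t)=\sum_zE_k(tx,z)e_z=\sum_nF_nt^n$. It solves $L(k,-\gamma)$, which means
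$$F_0=\sum_ze_z,\qquad(n+\gamma-A_k)F_n=\Lambda F_{n-1},$$
with $F_{-1}=0$. The eigenvalues of $A_k$ lie in $[-\gamma,\gamma]$, so the $F_n$ have coordinates in $K$. The same recurrence says that $\phi=\sum_nn!\,F_nu^{-n-1}$ solves $\widehat L(k,-\gamma)$. By proposition 4.2 and §4.1, the coordinates of $\phi$ are $G$-functions of $1/u$. So those of $F$ are $E$-functions. ∎

## 5. Values at algebraic points

Let $f_1,\dots,f_n$ be $E$-functions which form a solution of a system over $\overline{\mathbb Q}(t)$ with no pole at $t=1$. We use the following two theorems.

- (Siegel–Shidlovskii [Sh]) The transcendence degree of the $f_i(1)$ over $\overline{\mathbb Q}$ equals that of the $f_i$ over $\mathbb C(t)$.
- (Beukers [Be]) Every linear relation between the $f_i(1)$ over $\overline{\mathbb Q}$ is the value at $t=1$ of a linear relation between the $f_i$ over $\overline{\mathbb Q}[t]$.

We keep the notation $F(t)=\sum_zE_k(tx,z)e_z$.

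### 5.1. Linear independence

Assume that $(x,y)$ is simple. By theorem 2, the system $L(k,-\gamma)$ is irreducible, of rank at least 2. The linear relations between $1$ and the $F_z$ over $\mathbb C(t)$ thus form a submodule of a sum of two non-isomorphic simple differential modules. This submodule contains neither summand, because $1\ne0$ and $F\ne0$. So it is zero. Theorem 3 and Beukers' theorem now give theorem 1 (1).

### 5.2. Algebraic independence

Parts (2) and (3) of theorem 1 are the case $m=1$, $r=0$ of the following.

**Theorem 5.1.** *For $1\le i\le m$, let $(W_i,k_i,x_i,y_i)$ be as in theorem 1, with $(x_i,y_i)$ separated, and let $\Sigma_i$ be its set of exponents. For $i\ne j$, assume $\Sigma_i\neq\pm\Sigma_j$. If $W_i$ and $W_j$ both have type $B_2$, assume also $\sum_{\Sigma_i}u^2\ne\sum_{\Sigma_j}u^2$. Let $b_1,\dots,b_r\in\overline{\mathbb Q}$ be linearly independent over $\mathbb Q$.*

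*Then the ideal of relations between all the numbers $E_{k_i}(x_i,z)$, $z\in W_iy_i$, and $e^{b_1},\dots,e^{b_r}$ is generated by the quadrics $Q_i$ attached to the $y_i$ of orthogonal type.*

*Proof.* We first check these relations. In the orthogonal type, $t^{2\gamma}B(F,F)$ is constant. It tends to 0 with $t$, since $\gamma>0$. So $Q(F(t))=0$.

Let $G$ be the Galois group of the direct sum of the $(L_{x_i})$. By theorem 2 it maps onto each $G(y_i)$. Each $\mathcal L(y_i)$ is $\mathfrak{sl}_2$, or $\mathfrak{sl}_N$ or $\mathfrak{sp}_N$ with $N\ge6$, or $\mathfrak{so}_N$ with $N\geq8$ even. Indeed, $N=6$ means type $A_2$, where only reflections have the eigenvalue $-1$. These algebras are simple, and $\mathfrak{so}_8$ occurs only in type $B_2$.

By Goursat's lemma, the image of $\operatorname{Lie}G$ in $\mathcal L(y_i)\times\mathcal L(y_j)$ is everything or the graph of an isomorphism. It contains $(\Lambda_{x_i},\Lambda_{x_j})$, which comes from the exponential torus. Outside $\mathfrak{so}_8$, an isomorphism carries the standard representation to the standard one or its dual, so a graph would give $\Sigma_i=\pm\Sigma_j$. For $\mathfrak{so}_8$, it preserves the Killing form, so the sums of squares would agree. Hence $\operatorname{Lie}G$ maps onto each pair of simple factors. It is therefore their full product, and $G=\prod_iG(y_i)$.

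The $e^{b_lt}$ have Galois group $(\mathbb C^\times)^r$, which has no nontrivial quotient in common with $G$. So the total Galois group is $G\times(\mathbb C^\times)^r$.

By the Galois correspondence, the transcendence degree of the coordinates of a solution is the dimension of its orbit. The orbit of a nonzero vector has dimension $N$ under $\mathrm{SL}_N$ or $\mathrm{Sp}_N$, and $N-1$ under $\mathrm{SO}_N$. The factors $t^{\gamma_i}$ are algebraic and do not affect this degree. It thus equals the dimension of the irreducible variety $Z$ defined by the $Q_i$.

By theorem 3 and the Siegel–Shidlovskii theorem, the values at $t=1$ form a generic point of $Z$ over $\overline{\mathbb Q}$. The $Q_i$ are nondegenerate quadrics in disjoint sets of at least 8 variables, so they generate the ideal of $Z$. ∎

**Corollary 5.2.** *Let $k,x,y$ be as in theorem 1. If $(x,y)$ is simple, then $J_k(x,y)$ is transcendental. If $(x,y)$ is separated, the partial derivatives of all orders of $J_k(\cdot,y)$ at $x$ generate a field of transcendence degree $N$, or $N-1$ in the orthogonal type.*

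*Proof.* The first statement follows from theorem 1 (1). By $(D_k)$, the derivatives are $\overline{\mathbb Q}$-linear combinations of the $E_k(x,z)$. Conversely, let $P$ be a polynomial over $\overline{\mathbb Q}$ equal to 1 at $z$ and to 0 on the rest of $O$. Then $E_k(\cdot,z)=N\,P(D)J_k(\cdot,y)$. On invariant functions, $P(D)$ acts as a differential operator with coefficients in $\overline{\mathbb Q}[\mathfrak h_{\rm reg}]$. So both families generate the same field, and theorem 1 applies. ∎

### 5.3. Proof of theorem 4

The exponents are now real, with sum zero. The smallest one, $u<0$, is attained at a single $z_0\in O$.

We use the following consequence of the Hukuhara–Turrittin theorem (see [PS, ch. 7]). Suppose that the exponential parts of a system at infinity are the $e^{v_it}$, with $v_i$ real. Then, on each real half-line, it has a basis of solutions which are $O(e^{v_it+\eta|t|})$ for every $\eta>0$. For $L(k,-\gamma)$ the $v_i$ are the exponents, and for a subsystem they are some of them.

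Assume that $F_y(1)$ is algebraic. By Beukers' theorem, there are polynomials $p_z$ such that $p_z(1)=\delta_{z,y}$ and $\sum p_zF_z$ is a polynomial. The solutions $\Phi$ with $\sum p_z\Phi_z\in\mathbb C(t)$ form a Galois-stable space containing $F$, so they are the solutions of a subsystem.

The vector $F(-t)$ solves $\Phi'=(-\Lambda_x+(A-\gamma)/t)\Phi$, whose off-diagonal coefficients are nonnegative for $t>0$. Its coordinates therefore stay positive, and $F_{z_0}(-t)\ge c\,t^{-\gamma}e^{-ut}$ for $t\geq1$, with $c>0$. So $u$ is an exponent of the subsystem.

The subsystem thus has a nonzero solution $\Phi$ which is $O(e^{(u+\eta)t})$ as $t\to+\infty$, for every $\eta>0$. The rational function $\sum p_z\Phi_z$ decays exponentially, so it is zero. Hence $\Phi_y(1)=0$.

Put $\Psi_z=\epsilon(z)t^\gamma\Phi_z$, so that $\Psi'=(\Lambda_x-A/t)\Psi$. Since $A$ is symmetric, $\sum_z\Psi_z\Xi_z$ is constant for every solution $\Xi$ of
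$$\Xi'=(-\Lambda_x+A/t)\,\Xi.$$
This defines a nonzero linear form on these solutions. It vanishes on the $N-1$ basis solutions attached to the exponents other than $-u$. So its kernel is their span, and consists of solutions which are $o(e^{-ut})$.

Now take the solution with $\Xi(1)=e_y$. It lies in the kernel, because $\Psi_y(1)=0$. But $A$ has nonnegative entries and the graph is connected, so all coordinates of $\Xi$ are positive for $t>1$. Then $\Xi_{z_0}'\ge-u\,\Xi_{z_0}$, and $\Xi$ is not $o(e^{-ut})$. This is a contradiction. ∎

## 6. Technical results

### 6.1. Proof of lemma 2.4

If $\beta_1'$ and $\beta_2'$ are linearly dependent, the claim follows from (2.1). Otherwise $\alpha,\beta_1,\beta_2$ span a space $U$ of dimension 3. The roots in $U$ form an irreducible system, of type $A_3$, $B_3$ or $H_3$.

Consider the lines of the plane $U\cap\alpha^\perp$ spanned by the nonzero $\beta'$, for roots $\beta\in U$ with $\beta\not\perp\alpha$. They correspond to the planes through $\alpha$ whose roots form an irreducible system of rank 2. There are four of them in type $H_3$, and three when $\alpha$ is a long root of $B_3$. The squares of three pairwise non-proportional vectors span the symmetric square of a plane, so (2.1) settles these cases. In the two remaining cases there are exactly two lines.

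**Type $A_3$.** Write the roots, up to scale, as $\lambda_i-\lambda_j$ with $1\le i,j\le4$, and let $\alpha$ be proportional to $\lambda_1-\lambda_3$. Put
$$\mu=\tfrac12(\lambda_1+\lambda_3),\qquad a=\lambda_2-\mu,\qquad b=\lambda_4-\mu,\qquad c=\lambda_1-\mu.$$
The two lines are spanned by $a$ and $b$. The reflection $s$ changes only the sign of $c$, and $a^2,b^2,c^2\in\mathcal C_s$. We must show $ab\in\mathcal C_s$.

Apply (2.1) and lemma 2.3 (3) to the reflection in $\lambda_1-\lambda_2$. We get that $\mathfrak d$ contains
$$(\lambda_1-\lambda_2)(2\lambda_3-\lambda_1-\lambda_2)^2(2\lambda_4-\lambda_1-\lambda_2)^2=(c-a)(3c+a)^2(2b-c-a)^2.$$
The part of this polynomial which is odd in $c$ has the form $c\,P(a^2,b^2,c^2)-24\,abc\,(c^2-a^2)$. By lemma 2.3 (2), $ab\,(c^2-a^2)\in\mathcal C_s$. The function $c^2-a^2=(\lambda_1-\lambda_2)(\lambda_2-\lambda_3)$ lies in $\mathcal C_s$ and does not vanish on $O$. Hence $ab\in\mathcal C_s$.

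**Type $B_3$, $\alpha$ short.** Write the roots, up to scale, as $\lambda_i$ and $\lambda_i\pm\lambda_j$, with $\alpha=\lambda_1$. The two lines are spanned by $\lambda_2$ and $\lambda_3$. By the case of the long root $\lambda_1-\lambda_2$ and lemma 2.3 (3), $\mathfrak d$ contains
$$(\lambda_1-\lambda_2)^3(\lambda_1+\lambda_2)\lambda_3.$$
Its odd part in $\lambda_1$ is $-2\lambda_1\lambda_2\lambda_3(\lambda_1^2-\lambda_2^2)$. The function $\lambda_1^2-\lambda_2^2$ lies in $\mathcal C_s$ and does not vanish on $O$. Hence $\lambda_2\lambda_3\in\mathcal C_s$. ∎

### 6.2. Shifting the multiplicity

The following is a form of the shift operators of Heckman and Opdam [He, Op]. We include a proof because we need invertibility for every $k$.

**Proposition 6.1.** *Let $y$ be regular, $k$ rational and $K$ as in §4.2. Let $\mathbf c$ be a conjugacy class of reflections and $k'=k+\mathbf 1_{\mathbf c}$. Then $(D_k)$ and $(D_{k'})$ are isomorphic over $K[\mathfrak h_{\rm reg}]$.*

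*Proof.* Let $D$ and $D'$ be the Dunkl operators for $k$ and $k'$. The polynomial $\delta=\prod_{s\in\mathbf c}\alpha_s$ transforms under $W$ by the character $\chi$ which is $-1$ on $\mathbf c$ and $1$ on the other reflections. For an invariant function $g$ and an invariant polynomial $q$, one has the shift relation
$$q(D)(\delta g)=\delta\,q(D')g.\tag{6.1}$$
We recall the reason. The Dunkl Laplacian is
$$\Delta_k=\Delta+\sum_sk_s\bigl(2\alpha_s^{-1}\partial_{\alpha_s}-\alpha_s^{-2}(1-s)\bigr).$$
The polynomial $\Delta_k\delta$ transforms by $\chi$, so it is divisible by $\delta$, and it vanishes for reasons of degree. The product rule then gives $\Delta_k(\delta g)=\delta\Delta_{k'}g$. Now (6.1) follows from Heckman's formula $q(D)=\frac1{m!}(\operatorname{ad}\frac12\Delta_k)^mq$, for $q$ homogeneous of degree $m$.

Let $U\subset\mathfrak h_{\rm reg}$ be a ball whose translates under $W$ are disjoint. The formula $F_{wy}(x)=f(w^{-1}x)$ identifies the solutions $F$ of $(D_k)$ on $U$ with the holomorphic functions $f$ on $WU$ such that $D_\xi f=\langle\xi,y\rangle f$ for all $\xi$. Given such an $f$, put
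$$g=\delta^{-1}\sum_w\chi(w)\,w\cdot f.$$
This function is invariant. By (6.1), $q(D')g=q(y)g$ for every invariant $q$. Since $y$ is regular, the polynomials $q-q(y)$ generate the ideal of the finite set $O$. So $P(D')g$ depends only on the restriction of the polynomial $P$ to $O$.

Choose $P$ over $K$, equal to 1 at $y$ and to 0 on the rest of $O$, and put $f'=P(D')g$. Then $D'_\xi f'=\langle\xi,y\rangle f'$. Moreover
$$g=\sum_ww\cdot f',\qquad f=P(D)(\delta g).$$
So $f\mapsto f'$ is injective, and hence bijective between the two $N$-dimensional spaces of solutions. After eliminating derivatives by means of $(D_k)$, it is given by a matrix with entries in $K[\mathfrak h_{\rm reg}]$, independent of $U$. This matrix is invertible at every point, so it lies in $\mathrm{GL}_N(K[\mathfrak h_{\rm reg}])$. ∎
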